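\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\usepackage[capitalize]{cleveref}

\newcommand{\dJ}{\mathrm{dJ}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\DD}{\mathbb{D}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\crefformat{section}{\S#2#1#3}

\title[De Jong fundamental groups of proper rigid varieties]{The de Jong fundamental group of a positive-dimensional proper rigid analytic variety is non-abelian and has trivial center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
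We show that the de Jong fundamental group of any connected proper rigid analytic variety of positive dimension over a complete algebraically closed extension $C/\mathbb{Q}_p$ contains a free profinite group of infinite rank and has no non-trivial solvable normal subgroup. The case of abeloid varieties answers a question of Howe. The variety may be singular and need not have any non-constant meromorphic functions, and the result extends to partially proper varieties of countable type. We also extend Howe's lower bound on the number of topological generators to this setting.
\end{abstract}

\maketitle

\section{Introduction}

Let $C/\mathbb{Q}_p$ be a complete algebraically closed extension with residue field $k$, and let $X/C$ be a connected rigid analytic variety. A de Jong covering of $X$ is a map $Y\to X$ that, locally for the Berkovich topology of $X$, is a disjoint union of finite \'etale covers. Such coverings are classified by a topological group $\pi_{1,\dJ}(X,x)$, introduced in \cite{dJ}. This group sees much more than the finite \'etale and topological coverings do. For example, de Jong used the Lubin--Tate tower to map $\pi_{1,\dJ}(\mathbb{P}^n_C)$ onto $\mathrm{SL}_{n+1}(\mathbb{Q}_p)$ \cite[Proposition 7.4]{dJ}.

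By pulling back this tower and applying geometric Sen theory, Howe proved that $\pi_{1,\dJ}(A,0)$ is non-abelian for every abelian variety $A/C$ of positive dimension \cite[Theorem 1]{HoweAV}. His argument needs a map to projective space, and he asked whether the conclusion holds for abeloid varieties, which need not have any non-constant meromorphic functions \cite[Question 1]{HoweAV}. We show that it does. In fact, much more is true, and neither the group law nor smoothness plays a role.

\begin{theorem}\label{theorem.main}
Let $X/C$ be a connected rigid analytic variety of dimension at least $1$ that is proper or, more generally, partially proper and of countable type. Let $x\in X(C)$ and $G=\pi_{1,\dJ}(X,x)$.
\begin{enumerate}
\item $G$ has a closed subgroup that is free profinite of rank $\card k$. In particular, $G$ is non-abelian.
\item For every point $\xi$ of the Berkovich space of $X$, the natural map from the absolute Galois group of the completed residue field $\HH(\xi)$ to $G$, defined up to conjugation, is injective.
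\item Every solvable subgroup of $G$ with open normalizer is trivial. In particular, $G$ has no non-trivial solvable normal subgroup, and every open subgroup of $G$ has trivial center.
\end{enumerate}
\end{theorem}

Here countable type means that $X$ has a countable admissible affinoid cover. Thus \cref{theorem.main} applies to abeloid varieties, non-algebraic K3 surfaces, Hopf varieties, Stein spaces, and the analytifications of all separated algebraic varieties, as long as they are connected and of positive dimension. All three parts go beyond \cite[Theorem 1]{HoweAV} already for elliptic curves.

Since there may be no coverings available to pull back to $X$, we build them directly. \cref{theorem.coverings} says that any compact subset of the interior of an affinoid \'etale over $X$ has a neighborhood that embeds in a de Jong covering $Y\to X$. Moreover, $Y$ can be taken to be a Stein space with many bounded functions. The embedding gives parts (1) and (2) of \cref{theorem.main}, and the Kummer torsors attached to the bounded functions give part (3).

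The covering $Y$ is an increasing union of affinoids. At each step we alter an \'etale map from an affinoid to $X$ so that it becomes finite over a chosen chart, while keeping a prescribed compact part of the source. Over the chart we do this by adding large $p$-power powers of suitable functions to the coordinates of the map. The main work is to make this change negligible near the edge of the chart, so that the new map can be glued to the old one, and to prove that the glued space is again affinoid.

\begin{remark}
Adding $p$-th powers to make an \'etale map finite is a known device. In characteristic $p$ it goes back to Katz for curves and to Kedlaya \cite{Kedlaya}, and Achinger \cite[\S\S5--6]{Achinger} proved versions for affine schemes \'etale over affine space and for affinoids \'etale over a polydisc. Our way of localizing it is modeled on Grauert's bump method in complex analysis \cite{Grauert}. Infinite coverings of annuli have been constructed by gluing finite wild covers in \cite{ALY} and \cite{Gaulhiac}, for the different purpose of finding coverings that are not de Jong coverings. The differentiation of Kummer classes in our proof of (3) is an elementary counterpart of Howe's use of the geometric Sen morphism.
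\end{remark}

After some preliminaries in \cref{s.preliminaries}, we construct the coverings in \cref{s.construction} and prove \cref{theorem.main} in \cref{s.proof}. In \cref{s.big} we extend part (1) to every connected variety admitting a non-constant map to a partially proper variety of countable type. For the same class we prove the lower bound on topological generators that \cite[Theorem 2]{HoweAV} gives when the target is $\mathbb{P}^n_C$. This class contains all connected positive-dimensional affinoids and admissible opens in proper varieties, but our method does not settle the following.

\begin{question}
Is the de Jong fundamental group non-abelian for every connected, separated, quasi-compact rigid analytic variety of positive dimension, including those with boundary that admit no such map?
\end{question}

\section{Preliminaries}\label{s.preliminaries}

\subsection{Conventions}
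Varieties are reduced; this is harmless, since nilpotents do not affect coverings. Partially proper varieties are separated. Except for the source $X$ in \cref{lemma.gauss} and \cref{s.big}, on which we impose no condition, we view all spaces as strictly $C$-analytic Berkovich spaces. Points and topological terms refer to the Berkovich space. The word \emph{\'etale} keeps its rigid analytic meaning, so the inclusion of an affinoid domain is \'etale. For a map $T\to X$ and an analytic domain $U\subseteq X$, we write $T_U$ for the preimage of $U$.

All tuples of functions are finite. For a tuple $a=(a_i)$ on $T$, we write $|a|$ for the function $\max_i|a_i|$ and $\|a\|=\|a\|_T$ for its supremum. We put $a^q=(a_i^q)_i$ and $aa'=(a_ia'_j)_{i,j}$, so that $|aa'|=|a||a'|$. If $T$ is reduced and compact, then $\OO(T)$ is a Banach space for $\|\cdot\|$ \cite[6.2.4]{BGR}. All radii lie in $|C^\times|$. We write $\DD^n(\rho)$ for the closed polydisc of radius $\rho$, and omit $n$ when it is determined by the context.

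For connected $X$, the group $G=\pi_{1,\dJ}(X,x)$ is the automorphism group of the fiber functor at $x$ on de Jong coverings. It is Hausdorff, and the fiber functor is an equivalence between disjoint unions of de Jong coverings and discrete sets with a continuous $G$-action. The fiber functors at any two geometric points are isomorphic. See \cite[Theorems 2.9 and 2.10]{dJ} and \cite[\S3]{ALY}.

\subsection{Interiors}
For a map $T\to S$ of good separated spaces, let $\Int(T/S)$ be the relative interior, an open subset of $T$, and let $\Int(T)=\Int(T/C)$. We use the following facts from \cite[\S2.5 and \S3.1]{Ber90}, where tildes denote reductions.
\begin{enumerate}
\item[(I1)] Given $T\xrightarrow{f}S\to S'$, we have $\Int(T/S')=\Int(T/S)\cap f^{-1}\Int(S/S')$. Under base change, the preimage of the relative interior lies in the relative interior.
\item[(I2)] If $T$ is an affinoid domain in $S$, then $\Int(T/S)$ is its topological interior. A map of affinoids $T\to S$ is finite if and only if $\Int(T/S)=T$.
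\item[(I3)] For a map of affinoids $T\to S$, a point $z$ lies in $\Int(T/S)$ if and only if the image of $\widetilde{\OO(T)}$ in $\widetilde{\HH(z)}$ is integral over the image of $\widetilde{\OO(S)}$.
\end{enumerate}
A partially proper variety $X$ is good and satisfies $\Int(X)=X$. Thus every point has a basis of affinoid neighborhoods, and for an affinoid domain $V\subseteq X$ the set $\Int(V)$ is the topological interior of $V$.

\begin{lemma}\label{lemma.interior}
Let $T$ be an affinoid.
\begin{enumerate}
\item Two maps $\Phi,\Phi':T\to\DD^m(1)$ with $\|\Phi-\Phi'\|<1$ have the same relative interior. In particular, if one is finite, so is the other.
\item Let $T\to S$ be a map of affinoids and let $a$ be a tuple on $T$ such that $T'=\{|a|\le1\}$ lies in $\Int(T/S)$. Then the induced map $T'\to S\times\DD(1)$ is finite.
\item If $K\subseteq\Int(T)$ is compact, then there is a closed immersion $t:T\to\DD(R)$ with $R>1$ and $|t|<1$ on $K$. For any such $t$, we have $\{|t|<R\}\subseteq\Int(T)$.
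\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (I3). For (2), take $\rho\ge\max(1,\|a\|)$. By (I1), $T'\subseteq\Int(T/S\times\DD(\rho))$. Now base change to $S\times\DD(1)$ and apply (I2).

For (3), choose a closed immersion $a:T\to\DD^n(1)$. By (I3), the residue of $a_i$ at each point of $K$ lies in $k$. So $K$ is covered by finitely many open sets $\{|a_i-c|<1\}$ with $c\in\OO_C$, and there is a non-constant monic polynomial $F_i$ over $\OO_C$ with $|F_i(a_i)|<1$ on $K$. Finitely many monomials in the $a_i$ generate $\OO(T)$ as a module over the Tate algebra on the $F_i(a_i)$. Hence the functions $F_i(a_i)$ and $pa_i$ define a closed immersion $T\to\DD^{2n}(1)$ whose supremum on $K$ is less than $1$. Multiply it by a scalar of absolute value slightly greater than $1$. The last assertion follows from (I1) and (I2).
\end{proof}

\subsection{Cut-off functions}
The next lemma is a form of the density of model functions \cite[Theorem 7.12]{Gubler}.

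\begin{lemma}\label{lemma.cutoff}
Let $\Sigma_0,\Sigma_1$ be disjoint compact subsets of an affinoid $T$. There are tuples $h,h'$ on $T$ such that $1$ is an entry of $h$, $|h'|>|h|$ on $\Sigma_0$, and $|h'|<|h|$ on $\Sigma_1$.
\end{lemma}

\begin{proof}
Consider the functions $\frac1m\log(|h'|/|h|)$, where $m\geq 1$ and $h,h'$ are tuples with $|h|$ and $|h'|$ nowhere zero. They form a $\mathbb{Q}$-vector space that is stable under maxima and contains a non-zero constant. This space separates points, since it contains $\log\max(|a|,|c|)$ for $a\in\OO(T)$ and $c\in C^\times$. By the lattice form of the Stone--Weierstrass theorem, it is dense in the continuous real functions on $T$. So some member is positive on $\Sigma_0$ and negative on $\Sigma_1$. Multiply its $h$ and $h'$ by a common scalar so that $|h|\ge1$, and then append $1$ to $h$.
\end{proof}

\subsection{Perturbing \'etale maps}
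Let $\varphi:P\to\mathbb{A}^d_C$ be an \'etale map from an affinoid. Then $P$ is smooth and the $d\varphi_i$ are a basis of $\Omega^1_{P/C}$. The dual derivations $\partial_i$ of $\OO(P)$ are bounded and commute with each other.

\begin{lemma}[Small perturbations]\label{lemma.small}
There is a constant $L>0$, depending only on $P$ and $\varphi$, with the following property. For every $\psi\in\OO(P)^d$ with $L\|\psi\|<1$, there is an automorphism $\tau$ of $P$ such that
\[ (\varphi+\psi)\circ\tau=\varphi\quad\text{and}\quad\|\tau^*a-a\|\le L\|\psi\|\,\|a\|\ \text{ for all }a\in\OO(P). \]
\end{lemma}

\begin{proof}
Since $|n!|\ge|p|^{n/(p-1)}$, we can choose $L$ so that $\partial^\alpha/\alpha!$ has operator norm at most $L^{|\alpha|}$ for every multi-index $\alpha$. By the Leibniz rule,
\[ \sigma^*a=\sum_\alpha\frac{\partial^\alpha a}{\alpha!}\,\psi^\alpha \]
defines a $C$-algebra endomorphism of $\OO(P)$, and $\sigma^*\varphi=\varphi+\psi$. It differs from the identity by an operator of norm at most $L\|\psi\|<1$. It is therefore invertible, and its inverse satisfies the same bound. Take $\tau=\sigma^{-1}$.
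\end{proof}

\begin{lemma}[Large perturbations]\label{lemma.large}
Let $Q=\{|\varphi|\le1\}\subseteq P$, and let $g$ be a tuple on $P$ with $\|g\|\le1$ such that $(\varphi,g):Q\to\DD(1)$ is finite. For every sufficiently large power $q$ of $p$, there is a matrix $M$ over $\OO_C$ such that
\[ \varphi'=\varphi+Mg^q:P\to\mathbb{A}^d_C \]
is \'etale, $Q$ is the preimage of $\DD^d(1)$ under $\varphi'$, and $\varphi':Q\to\DD^d(1)$ is finite.
\end{lemma}

\begin{proof}
For any $M$ over $\OO_C$, the matrix $(\partial_i\varphi'_j)$ differs from the identity by a matrix of norm at most $|q|\max_i\|\partial_ig\|$. So $\varphi'$ is \'etale for large $q$. Also $\{|\varphi'|\le1\}=Q$, because $\|\varphi'-\varphi\|\le1$.

A map of affinoid algebras is finite if and only if its reduction is integral \cite[6.3.5]{BGR}. Thus $\widetilde{\OO(Q)}$, which has dimension at most $d$, is integral over the $k$-algebra generated by the residues of $\varphi$ and $g^q$. By linear Noether normalization, it is integral over the algebra generated by $d$ general linear combinations of these residues. For a general choice, the $d\times d$ block of coefficients of $\varphi$ is invertible, so we may take this block to be the identity. Let $M$ lift the remaining block.
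\end{proof}

\subsection{Gauss points}
Let $\KK$ be the completion of $C(T)$ for the Gauss norm. It is the completed residue field of the Gauss point of $\DD^1(1)$. We write $\Gal_F$ for the absolute Galois group of a field $F$.

\begin{lemma}\label{lemma.gauss}\hfill
\begin{enumerate}
\item $\Gal_\KK$ has a closed subgroup that is free profinite of rank $\card k$.
\item Let $f:X\to X'$ be a non-constant map of varieties with $X$ connected and $X'$ partially proper. There is a map $\DD^1(1)\to X$ such that, if $\xi\in X'$ is the image of the Gauss point, then $\HH(\xi)\to\KK$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
The residue field of $\KK$ is $k(T)$, so $\Gal_\KK$ surjects onto $\Gal_{k(T)}$. The latter is free profinite of rank $\card k$, by the theorem of Harbater \cite{Harbater} and Pop \cite{Pop}. The surjection therefore splits, which gives (1).

For (2), cover $X$ admissibly by connected affinoids that map into affinoids of $X'$. Since $X$ is connected, $f$ is non-constant on one of them, say $Z$. So there are an affinoid $V\supseteq f(Z)$ and $u\in\OO(V)$ such that $u\circ f$ is non-constant on $Z$. As $C$ has characteristic zero, $d(u\circ f)$ is non-zero at some smooth $C$-point of $Z$. Near that point, $u\circ f$ is part of a coordinate system. After replacing $u$ by $\alpha u+\beta$ for suitable constants, we obtain a map $\DD^1(1)\to Z$ that pulls $u\circ f$ back to the coordinate $T$. Then $\HH(\xi)$ is a complete subfield of $\KK$ containing $C(T)$.
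\end{proof}

\section{Construction of coverings}\label{s.construction}

Throughout this section, $X$ is a partially proper variety.

\subsection{Making an \'etale map finite over one chart}

\begin{lemma}\label{lemma.step}
Let $U,V\subseteq X$ be affinoid domains with $U\subseteq\Int(V)$. Let $f:W\to X$ be an \'etale map from an affinoid, $K\subseteq\Int(W)$ an affinoid domain, $b$ a tuple on $W$ with $\|b\|<1$, and $\delta>0$. Then there are an affinoid $W'$, an \'etale map $f':W'\to X$, and an embedding $j:K\to W'$ over $X$ onto an affinoid domain, such that:
\begin{enumerate}
\item $W'_U\to U$ is finite;
\item $j(K)\cup W'_U\subseteq\Int(W')$;
\item there is a tuple $b'$ on $W'$ with $\|b'\|<1$ and $\|j^*b'-b\|_K\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cref{lemma.interior}-(3), there is a closed immersion $u:V\to D:=\DD^d(R)$ with $R>1$ and $|u|<1$ on $U$. We regard $V$ as a closed subspace of $D$. For $\rho\le R$, the subset $\{|u|<\rho\}$ of $V$ is open in $X$, and $\{|u|\le\rho\}$ is closed in $X$. Fix $1<r<R$ and put
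\[ X^-=X\setminus\{|u|<r\},\qquad S=V\cap X^-=\{r\le|u|\le R\}. \]
These are analytic domains, and the topological interiors of $V$ and $X^-$ cover $X$.

The sets $f^{-1}\{|u|=r\}$ and $f^{-1}\{|u|=R\}$ are compact and disjoint. After appending finitely many functions of norm less than $1$ to $b$ and decreasing $\delta$, we may therefore assume that
\begin{equation}\label{eq.separate}
\max_i\big|\,|b_i(w)|-|b_i(w')|\,\big|>2\delta\quad\text{for }w\in f^{-1}\{|u|=r\},\ w'\in f^{-1}\{|u|=R\}.
\end{equation}
By \cref{lemma.interior}-(3), there is a tuple $t$ on $W$ with $|t|<1$ on $K$ and $\{|t|\le1\}\subseteq\Int(W)$. Let $h,h'$ be given by \cref{lemma.cutoff} for $\Sigma_0=f^{-1}\{|u|\le1\}$ and $\Sigma_1=f^{-1}(X^-)$. Choose $\nu\ge1$ so that $|t^\nu h|<1$ and $|t^\nu h'|<1$ on $K$, and put
\[ W_0=\{|t^\nu h|\le1\}\subseteq W. \]
Since $|h|\ge1$, we have $W_0\subseteq\Int(W)$.

\medskip\noindent\emph{Step 1: a smooth ambient space.}
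As $X$ is separated, $W_V$ is an affinoid \'etale over $V$. So it has a presentation
\[ \OO(W_V)=\OO(V)\langle T_1,\dots,T_l\rangle/(F_1,\dots,F_l) \]
with invertible Jacobian determinant \cite[Proposition 1.7.1]{Huber}. Lift the $F_i$ to $\OO(D)\langle T_1,\dots,T_l\rangle$. In their zero locus, take the domain where the absolute value of the Jacobian determinant is at least a sufficiently small constant. This gives an affinoid $P_1$ and an \'etale map $\varphi:P_1\to D$ with $\varphi^{-1}(V)=W_V$ over $V$.

Lift the restrictions of $t,h,h',b$ from $W_V$ to tuples $\hat t,\hat h,\hat h',\hat b$ on $P_1$, lifting the entry $1$ of $h$ to $1$. Let $s$ be a tuple generating the ideal of $W_V$ in $P_1$. Consider the following conditions on a point $z\in P_1$:
\begin{equation}\label{eq.conditions}
\begin{aligned}
&|\hat b(z)|<1; && |\hat t(z)|\le1\ \Rightarrow\ z\in\Int(P_1/D);\\
&|\varphi(z)|\le1\ \Rightarrow\ |\hat h'(z)|>|\hat h(z)|;\qquad && |\varphi(z)|\ge r\ \Rightarrow\ |\hat h'(z)|<|\hat h(z)|.
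\end{aligned}
\end{equation}
Each defines an open set containing $W_V$. For the second condition, this is because (I1) and (I2) give
\[ W_V\cap\Int(W)\subseteq\Int(W_V/V)=\Int(W_V/D)\subseteq\Int(P_1/D). \]
By compactness, after multiplying $s$ by a large scalar, we may assume that \eqref{eq.conditions} holds wherever $|s|\le1$. Put
\[ y=(\hat t,s),\qquad e=y^\nu\hat h,\qquad g=y^\nu\hat h', \]
and define affinoid domains in $P_1$ by
\[ P_0=\{|e|\le1\},\qquad P=P_0\cap\{|g|\le1\},\qquad Q=P\cap\{|\varphi|\le1\}. \]
Let $e_0$ be the tuple $(t,0)^\nu h$ on $W$, with one zero for each entry of $s$. It agrees with $e$ on $W_V$, so $P_0\cap W_V=(W_0)_V$.

On $P_0$ we have $|y|\le1$. Hence \eqref{eq.conditions} holds on $P_0$, and $P_0\subseteq\Int(P_1/D)$. By \cref{lemma.interior}-(2),
\begin{equation}\label{eq.finite}
e_0:W_0\to\DD(1)\quad\text{and}\quad(\varphi,e,g):P\to D\times\DD(1)\quad\text{are finite.}
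\end{equation}
On $Q$ we have $|e|=|g||\hat h|/|\hat h'|<1$. So \eqref{eq.finite} and \cref{lemma.interior}-(1) show that $(\varphi,g):Q\to\DD(1)$ is finite.

On $P_0\cap\{|\varphi|\ge r\}$ we have $|g|=|e||\hat h'|/|\hat h|<1$, and $|g|<1$ also on $K_V$. Choose $c<1$ in $|C^\times|$ such that $|g|<c$ on both of these compact sets, and put
\[ N=P_0\cap\{|g|\le c\}\subseteq P. \]
All of the data chosen so far now remain fixed.

\medskip\noindent\emph{Step 2: perturbation and gluing.}
Let $q$ be a large power of $p$, and let $\varphi'=\varphi+Mg^q:P\to D$ be given by \cref{lemma.large}. Then
\[ A=\varphi'^{-1}(V)\subseteq P \]
is an affinoid that is \'etale over $V$ and finite over $\{|u|\le1\}$.

We have $\|\varphi'-\varphi\|_N\le c^q$. So for large $q$, \cref{lemma.small} gives an automorphism $\tau$ of $N$ with $\varphi'\circ\tau=\varphi$ and
\begin{equation}\label{eq.tau}
\|\tau^*a-a\|_N\le\epsilon_q\|a\|_N\quad\text{for all }a\in\OO(N),
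\end{equation}
where $\epsilon_q\to0$ as $q\to\infty$. It restricts to an isomorphism $N\cap W_V\to N\cap A$ over $V$.

Let $B=(W_0)_{X^-}$ and $E=(W_0)_S$. These are compact analytic domains in $W_0$. Since $\|\varphi'-\varphi\|_P\le1<r$, both $E$ and $A_S$ lie in $P_0\cap\{|\varphi|\ge r\}\subseteq N$. Thus $\tau$ identifies $E$ with $A_S$. Glue $A$ and $B$ along this identification to obtain $f':W'\to X$ with
\[ W'_V=A,\qquad W'_{X^-}=B. \]
The space $W'$ is compact. The map $f'$ is separated and \'etale, because it is so over $V$ and over $X^-$, and it satisfies (1).

The identity of $B$ and the map $\tau$ glue to an embedding $j$ over $X$ of the domain $B^+=B\cup(N\cap W_V)$ onto an analytic domain of $W'$. Note that $B^+$ is a neighborhood of $K$ in $W$, since it contains the open set
\[ \{|e_0|<1\}\setminus\{w\in W_V:|g(w)|\ge c\}. \]

\medskip\noindent\emph{Step 3: functions on $W'$.}
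Consider the bounded linear maps
\begin{gather*}
\lambda,\lambda_q:\OO(P_0)\oplus\OO(B)\to\OO(E),\\
\lambda(a,a_0)=a|_E-a_0|_E,\qquad\lambda_q(a,a_0)=(\tau^*a)|_E-a_0|_E.
\end{gather*}
The affinoid $W_0$ is covered by $(W_0)_V$ and $B$, which meet in $E$. We have $H^1(W_0,\OO)=0$, and $\OO(P_0)\to\OO((W_0)_V)$ is surjective. So $\lambda$ is surjective by Mayer--Vietoris. By the open mapping theorem, there is a constant $L'$ such that every $v\in\OO(E)$ has a preimage under $\lambda$ of norm at most $L'\|v\|$. By \eqref{eq.tau}, $\|\lambda_q-\lambda\|\le\epsilon_q$. Once $L'\epsilon_q<1$, successive approximation shows that $\lambda_q$ has the same property with the same constant $L'$.

A pair in the kernel of $\lambda_q$ defines a function on $W'$. Consequently, for every pair $(a,a_0)$ there is $a'\in\OO(W')$ with
\[ \max\big(\|a'-a\|_A,\ \|a'-a_0\|_B\big)\le L'\|\lambda_q(a,a_0)\|. \]
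Apply this entry by entry to $(e,e_0)$, $(g^q,0)$ and $(\hat b,b)$. Their images under $\lambda_q$ have norms at most $\epsilon_q$, $c^q$ and $\epsilon_q$, respectively. We obtain tuples $e',g',b'$ on $W'$ that approximate these pairs with errors tending to $0$ as $q\to\infty$.

Fix $q$ so large that these errors and $\epsilon_q$ are less than $\min(1,\delta)$. Then $\|b'\|<1$ and $\|j^*b'-b\|_{B^+}\le\delta$, which gives (3). Moreover, $e'$ and $g'$ define a map
\[ \Phi=(e',g'):W'\to\DD^m(1). \]

\medskip\noindent\emph{Step 4: $W'$ is affinoid.}
We show that $\Phi$ is finite. First we check that each $z\in W'$ has an affinoid neighborhood $T$ such that $z\in\Int(T/\DD^m(1))$ with respect to $\Phi$.

Suppose that $f'(z)\in\{|u|<R\}$. Then $A$ is a neighborhood of $z$. By \eqref{eq.finite}, the map $(\varphi,e,g^q):A\to D\times\DD^m(1)$ is finite. So $(\varphi,\Phi)$ is finite on $A$, by \cref{lemma.interior}-(1) after rescaling $D$. Since $|\varphi(z)|\le\max(|\varphi'(z)|,1)<R$, (I1) gives $z\in\Int(A/\DD^m(1))$.

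Otherwise, $z$ lies in $f'^{-1}(X\setminus\{|u|\le r\})$, a subset of $B$ that is open both in $W'$ and in $W_0$. Let $T$ be an affinoid neighborhood of $z$ in this set. By \eqref{eq.finite}, (I1) and (I2), the point $z$ lies in the relative interior of $(e_0,0):T\to\DD^m(1)$. By \cref{lemma.interior}-(1), it lies in that of $\Phi|_T$.

As $W'$ is compact and separated, it follows that $\Phi$ is proper. Let $Z$ be a connected component of the reduced fiber of $\Phi$ over a $C$-point. Then $\OO(Z)=C$, so $b'$ is constant on $Z$. By \eqref{eq.separate} and the bound $\|b'-b\|_B\le\delta$, the connected set $f'(Z)$ misses $\{|u|=\rho\}$ for some $\rho\in\{r,R\}$. It is therefore contained in one of the two disjoint open sets
\[ \{|u|<\rho\}\subseteq V,\qquad X\setminus\{|u|\le\rho\}\subseteq X^-. \]
So $Z$ embeds in one of the affinoids $A$ and $W_0$. Since $\OO(Z)=C$, it is a point. A proper map with finite fibers is finite \cite[9.6.3]{BGR}. Hence $\Phi$ is finite and $W'$ is affinoid.

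It remains to prove (2). A point $z\in K$ has an affinoid neighborhood $T$ in $W$ contained in $B^+$. Since $z\in\Int(W)$, we have $z\in\Int(T)$, and so $j(z)\in\Int(j(T))\subseteq\Int(W')$ by (I1). Finally, the affinoid domain $F=f'^{-1}\{|u|\le1\}$ is finite over $\DD^d(1)$, and $|u|<1$ on $U$. Thus $W'_U\subseteq\Int(F)\subseteq\Int(W')$.
\end{proof}

\subsection{Passing to the limit}
By an \emph{atlas} of $X$ we mean a countable family of affinoid domains $U_i$ whose interiors cover $X$, such that each $U_i$ lies in the interior of an affinoid domain $V_i$. If $X$ is of countable type, then it is locally compact and $\sigma$-compact. It therefore has a locally finite atlas, and the $V_i$ can be chosen subordinate to any given open cover.

\begin{theorem}\label{theorem.coverings}
Let $X$ be a partially proper variety with an atlas $(U_i)$. Let $W\to X$ be an \'etale map from an affinoid, and let $K\subseteq\Int(W)$ be compact. Then there is an \'etale map $Y\to X$ with the following properties.
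\begin{enumerate}
\item Each $Y_{U_i}$ is a countable disjoint union of finite \'etale covers of $U_i$. In particular, $Y\to X$ is a de Jong covering with countable fibers.
\item An open neighborhood of $K$ in $W$ admits an open immersion into $Y$ over $X$.
\item $Y$ is the union of affinoid domains $K_n$, $n\geq 1$, such that $K_n\subseteq\Int(K_{n+1})$ and the bounded analytic functions on $Y$ have dense image in every $\OO(K_n)$. In particular, $Y$ is Stein.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a sequence $(i_n)_{n\ge1}$ in which every index of the atlas occurs infinitely often. We inductively construct affinoids $W_n$ \'etale over $X$, compact sets $\Sigma_n\subseteq\Int(W_n)$, and tuples $a_n$ on $W_n$ with $\|a_n\|<1$. We start with $W_1=W$, $\Sigma_1=K$, and $a_1=(0)$.

Given these data, choose a closed immersion $t_n:W_n\to\DD(R_n)$ with $R_n>1$ and $|t_n|<1$ on $\Sigma_n$. Put $K_n=\{|t_n|\le1\}$, so that
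\[ \Sigma_n\subseteq\Int(K_n)\quad\text{and}\quad K_n\subseteq\Int(W_n). \]
Choose $c_n\in C^\times$ with $\|c_nt_n\|<1$, and put $b_n=(a_n,c_nt_n)$. The map $t_n:K_n\to\DD(1)$ is a closed immersion, and surjectivity is an open condition on bounded maps of Banach spaces. So we can choose $\delta_n>0$ such that every tuple on $K_n$ within $\delta_n/|c_n|$ of $t_n$ also defines a closed immersion $K_n\to\DD(1)$. We arrange that $\delta_n$ decreases to $0$.

Apply \cref{lemma.step} to $U_{i_n}$, $V_{i_n}$, $W_n$, $K_n$, $b_n$ and $\delta_n$. Let $W_{n+1}$ be the resulting affinoid, identify $K_n$ with its image there, and put
\[ a_{n+1}=b_n',\qquad\Sigma_{n+1}=K_n\cup(W_{n+1})_{U_{i_n}}. \]
This completes the inductive step.

We have $K_n\subseteq\Int(K_{n+1})$ for all $n$. Let $Y=\bigcup_nK_n=\bigcup_n\Int(K_n)$, where the second union is along open immersions. This space is \'etale over $X$, and (2) holds with the neighborhood $\Int(K_1)$.

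Whenever $i_n=i$, the space $(K_{n+1})_{U_i}=(W_{n+1})_{U_i}$ is finite \'etale over $U_i$. These spaces exhaust $Y_{U_i}$, and the inclusion of one finite \'etale cover in another is open and closed. This proves (1).

For (3), fix $n$ and follow the entries of $c_nt_n$ through the tuples $b_m$, $m\ge n$. They always have norm less than $1$, and from stage $m$ to stage $m+1$ they change by at most $\delta_m$ on $K_m$. So they converge, uniformly on each $K_l$, to a tuple on $Y$ that is bounded by $1$ and lies within $\delta_n$ of $c_nt_n$ on $K_n$. By the choice of $\delta_n$, the polynomials in this tuple are dense in $\OO(K_n)$.
\end{proof}

\section{Proof of \cref{theorem.main}}\label{s.proof}

\subsection{Local Galois groups}

\begin{lemma}\label{lemma.local}
Let $X$ be partially proper of countable type and let $\xi\in X$. Every open subgroup of $\Gal_{\HH(\xi)}$ is the stabilizer of a point in the geometric fiber over $\xi$ of a de Jong covering of $X$ with countable fibers.
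\end{lemma}

\begin{proof}
Let $F/\HH(\xi)$ be the corresponding finite extension. By \cite[Theorem 3.4.1]{Ber93}, there are an affinoid neighborhood $V$ of $\xi$ and a finite \'etale map $W\to V$ with a point $\zeta$ over $\xi$ such that $\HH(\zeta)=F$. Since $\xi\in\Int(V)$, we have $\zeta\in\Int(W)$. Apply \cref{theorem.coverings} with $K=\{\zeta\}$.
\end{proof}

\begin{proof}[Proof of \cref{theorem.main}-(1) and (2)]
By \cref{lemma.local}, the kernel of $\Gal_{\HH(\xi)}\to G$ lies in every open subgroup of $\Gal_{\HH(\xi)}$. This proves (2). The source is compact and the target is Hausdorff, so the map is a closed embedding. Part (1) now follows from \cref{lemma.gauss}, applied to the identity of $X$.
\end{proof}

\subsection{Solvable subgroups}

\begin{proof}[Proof of \cref{theorem.main}-(3)]
Suppose that a non-trivial solvable subgroup of $G$ has open normalizer $H$. The last non-trivial term of its derived series is abelian and normalized by $H$. Choose $\gamma\ne1$ in this term. Then $\gamma$ commutes with $h\gamma h^{-1}$ for every $h\in H$. Writing $h_i=\gamma^{-i}h\gamma^i$, we see that $\gamma$ commutes with $h_1h_0^{-1}=\gamma^{-1}(h\gamma h^{-1})$. Hence
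\begin{equation}\label{eq.engel}
h_2h_1^{-1}=h_1h_0^{-1}\quad\text{for all }h\in H.
\end{equation}

We first find a covering with many bounded functions on whose fiber $\gamma$ acts non-trivially. Choose a connected de Jong covering $X'\to X$ and a point $x'$ over $x$ with $\gamma x'\ne x'$. The space $X'$ is partially proper. Choose a locally finite atlas $(U_i)$ of $X$ such that each $X'_{V_i}$ is a disjoint union of finite \'etale covers $V_{i\alpha}$ of $V_i$. Let $U_{i\alpha}\subseteq\Int(V_{i\alpha})$ be the preimage of $U_i$. The non-empty $U_{i\alpha}$ form a locally finite cover of the connected space $X'$ by compact sets, so there are countably many of them. They therefore form an atlas of $X'$.

Apply \cref{theorem.coverings} to this atlas, with $W$ an affinoid neighborhood of $x'$ and $K=\{x'\}$. We obtain $Y\to X'$ and a point $y$ over $x'$. By \cref{theorem.coverings}-(1), each $Y_{U_i}$ is a disjoint union of finite \'etale covers of $U_i$, so $Y\to X$ is a de Jong covering. Put $y_i=\gamma^iy\in Y(C)$ for $i=0,1,2$. Then $y_1$ is different from $y_0$ and $y_2$.

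Since $X$ is connected of positive dimension, the cotangent space $\mathfrak{m}/\mathfrak{m}^2$ at $x$ is non-zero, and hence so is the one at $y_1$. Choose $n$ such that $\Int(K_n)$ contains the $y_i$. The map
\[ \OO(K_n)\to\prod_{z\in\{y_0,y_1,y_2\}}\OO_{Y,z}/\mathfrak{m}_z^2 \]
is a continuous surjection onto a finite-dimensional space. It remains surjective on the dense subspace coming from bounded functions on $Y$. So there is a bounded $b\in\OO(Y)$ that vanishes at all the $y_i$ and satisfies
\[ d_{y_0}b=0,\qquad d_{y_1}b\ne0,\qquad d_{y_2}b=0. \]
After scaling we have $\|b\|_Y<1$, and then $v=1+b$ is a unit.

Fix $m\ge1$. The $\mu_{p^m}$-torsor of $p^m$-th roots of $v$ is finite \'etale over $Y$, so it is a de Jong covering of $X$. The stabilizer $G_{y_i}$ acts on its fiber over $y_i$ through a character $\chi_i:G_{y_i}\to\mu_{p^m}$. Because the actions of $G$ and $\mu_{p^m}$ commute, $\chi_i(h)=\chi_0(\gamma^{-i}h\gamma^i)$. Applying $\chi_0$ to \eqref{eq.engel} gives
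\begin{equation}\label{eq.characters}
\chi_0\chi_1^{-2}\chi_2=1\quad\text{on }H'=H\cap G_{y_0}\cap G_{y_1}\cap G_{y_2}.
\end{equation}

Let $(Z,z)$ be the pointed connected covering of $X$ corresponding to the open subgroup $H'$, and let $\pi_i:Z\to Y$ be the map over $X$ that sends $z$ to $y_i$. Put
\[ w=(\pi_0^*v)(\pi_1^*v)^{-2}(\pi_2^*v)\in\OO(Z)^\times. \]
Neither $Z$ nor $w$ depends on $m$. By \eqref{eq.characters}, $H'$ acts trivially on the fiber over $z$ of the torsor of $p^m$-th roots of $w$. So this torsor has a section over $Z$. Thus, for every $m$, we have $w=w_m^{p^m}$ for some $w_m\in\OO(Z)$, and $|w_m|=1$ everywhere.

The differential at $z$ is a bounded linear map on the functions on a fixed affinoid neighborhood of $z$. Therefore
\[ d_zw=p^m\,w_m(z)^{p^m-1}\,d_zw_m\longrightarrow0\quad\text{as }m\to\infty, \]
and so $d_zw=0$. But $d_zw=-2\,\pi_1^*(d_{y_1}b)$, which is non-zero because $\pi_1$ is \'etale. This contradiction proves (3).
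\end{proof}

\section{Varieties mapping to a partially proper variety have big fundamental groups}\label{s.big}

The second part of the following theorem is \cite[Theorem 2]{HoweAV} when $X'=\mathbb{P}^n_C$. We follow the counting strategy of \cite{HoweP1,HoweAV}, with countable coverings in place of $\mathbb{Q}_p$-local systems.

\begin{theorem}\label{theorem.big}
Let $X/C$ be a connected rigid analytic variety admitting a non-constant map to a partially proper variety $X'$ of countable type. Let $x\in X(C)$ and $G=\pi_{1,\dJ}(X,x)$.
\begin{enumerate}
\item $G$ contains $\Gal_\KK$ as a closed subgroup. In particular, it contains a free profinite group of rank $\card k$ and is non-abelian.
\item Every infinite set $S$ of topological generators of $G$ satisfies $2^{\card S}\ge\card C$.
\end{enumerate}
\end{theorem}

\begin{remark}
One may take $X'=X$ for any $X$ as in \cref{theorem.main}. Thus the de Jong fundamental group of a connected proper variety of positive dimension, such as a non-trivial abeloid, is not invariant under extension of $C$. It is not topologically countably generated once $\card C>2^{\aleph_0}$.
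\end{remark}

\begin{proof}[Proof of \cref{theorem.big}]
Choose $\DD^1(1)\to X$ and $\xi\in X'$ as in \cref{lemma.gauss}-(2). The Gauss point gives a continuous map $\Gal_\KK\to G$. Apply \cref{lemma.local} to $(X',\xi)$ and pull the coverings back to $X$. We find that every open subgroup of $\Gal_\KK$ is the stabilizer in $\Gal_\KK$ of a point of a countable discrete $G$-set. So $\Gal_\KK\to G$ is injective, and (1) follows from \cref{lemma.gauss}-(1).

For (2), put $\kappa=2^{\card S}$. A continuous action of $G$ on a discrete set is determined by the action of $S$. So there are at most $(2^{\aleph_0})^{\card S}=\kappa$ isomorphism classes of pointed countable discrete $G$-sets. Hence $\Gal_\KK$ has at most $\kappa$ open subgroups, and Kummer theory gives $\card(\KK^\times/\KK^{\times p})\le\kappa$.

Suppose that $a,a'\in\OO_C$ and $(1+aT)/(1+a'T)=v^p$ with $v\in\KK^\times$. The derivation $d/dT$ extends to $\KK$ with operator norm at most $1$. Taking logarithmic derivatives gives
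\[ |a-a'|=\left|\frac{a-a'}{(1+aT)(1+a'T)}\right|=\left|\frac{p}{v}\frac{dv}{dT}\right|\le|p|. \]
It follows that $\card(\OO_C/p)\le\kappa$. Since $\OO_C$ is $p$-adically complete,
\[ \card C=\card\OO_C\le\kappa^{\aleph_0}=\kappa.\qedhere \]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Achinger}
P.~Achinger, \emph{Wild ramification and $K(\pi,1)$ spaces}, Invent. Math. \textbf{210} (2017), 453--499.

\bibitem{ALY}
P.~Achinger, M.~Lara, and A.~Youcis, \emph{Variants of the de Jong fundamental group}, arXiv:2203.11750.

\bibitem{Ber90}
V.~G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem{Ber93}
V.~G. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES \textbf{78} (1993), 5--161.

\bibitem{BGR}
S.~Bosch, U.~G\"untzer, and R.~Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss. 261, Springer, 1984.

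\bibitem{dJ}
A.~J. de Jong, \emph{\'Etale fundamental groups of non-Archimedean analytic spaces}, Compositio Math. \textbf{97} (1995), 89--118.

\bibitem{Gaulhiac}
S.~Gaulhiac, \emph{Comparison between admissible and de Jong coverings of rigid analytic spaces in mixed characteristic}, arXiv:2201.08065.

\bibitem{Grauert}
H.~Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. \textbf{68} (1958), 460--472.

\bibitem{Gubler}
W.~Gubler, \emph{Local heights of subvarieties over non-Archimedean fields}, J. Reine Angew. Math. \textbf{498} (1998), 61--113.

\bibitem{Harbater}
D.~Harbater, \emph{Fundamental groups and embedding problems in characteristic $p$}, in Recent developments in the inverse Galois problem, Contemp. Math. 186, Amer. Math. Soc., 1995, 353--369.

\bibitem{HoweAV}
S.~Howe, \emph{The de Jong fundamental group of a non-trivial abelian variety is non-abelian}, arXiv:2512.09661.

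\bibitem{HoweP1}
S.~Howe, \emph{The de Jong fundamental group of $\mathbb{P}^1_C$ depends on $C$ and is not always topologically countably generated}, arXiv:2512.09651.

\bibitem{Huber}
R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Aspects of Math. E30, Vieweg, 1996.

\bibitem{Kedlaya}
K.~S. Kedlaya, \emph{More \'etale covers of affine spaces in positive characteristic}, J. Algebraic Geom. \textbf{14} (2005), 187--192.

\bibitem{Pop}
F.~Pop, \emph{\'Etale Galois covers of affine smooth curves}, Invent. Math. \textbf{120} (1995), 555--578.

\end{thebibliography}

\end{document}
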